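# Rough dampings beyond geometric optics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Burq and Gérard conjectured that a bounded measurable damping stabilises the wave equation uniformly exactly when its averages on thin geodesic tubes are bounded from below. We show that this criterion is false for elastic waves, and already for two flat wave equations on $\mathbb T^2$ joined by an arbitrarily small smooth coupling. Every ray may spend 99% of its time in the damped set while uniform stabilisation fails. For the scalar equation the conjecture remains open. We prove that the same 99% condition is compatible there with arbitrarily slow decay at high frequency, on suitable smooth surfaces and on round spheres of large dimension.

**Résumé.** La condition de contrôle géométrique généralisée ne suffit pas à stabiliser un système d'ondes aussi proche que l'on veut de deux équations scalaires découplées. Pour l'équation scalaire, elle ne fournit aucun taux de décroissance à haute fréquence indépendant de la variété.

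## 1. Notations and main results

Let $M$ be a compact manifold without boundary, and let $L\le 0$ be either a Laplace–Beltrami operator or a self-adjoint elliptic system of order two. For $0\le a\in L^\infty(M)$ we consider
$$(\partial_t^2-L+a\,\partial_t)w=0,\qquad E(w)=\|\partial_tw\|^2+\langle -Lw,w\rangle .\tag{1.1}$$
Unmarked norms are $L^2$ norms. *Uniform stabilisation* means that $E(w)(t)\le f(t)E(w)(0)$ for all solutions, with $f(t)\to0$.

In this paper the eigenvalues $H$ of the principal symbol of $-L$ are always simple. A *ray* is the projection to $M$ of a trajectory of the Hamiltonian $\sqrt H$ on $\{H=1\}$. For the Laplacian, rays are unit speed geodesics.

For the Laplacian and a continuous damping, uniform stabilisation is equivalent to the geometric control condition [RT, BLR]. For smooth dampings, the averages of $a$ along geodesics also determine the decay rate at high frequency [L, Sj].

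For $a\in L^\infty$, Burq and Gérard [BG] introduced the condition
$$\exists\,T,c>0:\qquad\liminf_{r\to0}\ \inf_\gamma\ \frac1{|\Gamma_{\gamma,r}|}\int_{\Gamma_{\gamma,r}}a\ \ge c,\tag{GGCC}$$
where $\gamma$ runs over the rays of duration $T$ and $\Gamma_{\gamma,r}$ is the $r$-neighbourhood of $\gamma$. For the Laplacian they showed that (GGCC) is necessary, conjectured that it is sufficient, and proved this for polygonal dampings on $\mathbb T^2$.

Other positive results cover Zoll surfaces of revolution [Z], polyhedral dampings on tori [R], dampings depending on one variable [Sh], and all dampings in $H^{1/2}\cap L^\infty(\mathbb T^2)$ [JS]. Obstructions beyond geometric control are known for observation sets that depend on time [X, NX]. Our dampings do not depend on time.

We take $a=1_\omega$, where $\omega$ is a Borel set with the following property.

> $(G_{\varepsilon,T})$ Every ray spends in $\omega$ a proportion at least $1-\varepsilon$ of every time interval of length $T$.

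For $\varepsilon<1$ this implies (GGCC), see Lemma A.1.

On $\mathbb T^2=\mathbb R^2/\mathbb Z^2$, with coordinates $(x,y)$, consider the operator acting on $\mathbb C^2$-valued functions
$$L=\Delta+\begin{pmatrix}\tau\,\partial_x^2&q\,\partial_x\partial_y\\ q\,\partial_x\partial_y&(\tau+b(x))\,\partial_y^2\end{pmatrix},\qquad 0<\tau\le1,\quad q=\sqrt{\tau(1+\tau)},\tag{1.2}$$
where $b$ is smooth and $0\le b<1$. This is the operator of linear elasticity for the orthotropic medium with positive definite stiffness
$$c_{11}=1+\tau,\qquad c_{22}=1+\tau+b,\qquad c_{12}=q-1,\qquad c_{66}=1 .$$
We check in Section 3.3 that its symbol has simple eigenvalues. Our main result is the following.

**Theorem 1.** *Let $0<\varepsilon<1$. There is a smooth function $b_0\ge0$ on $\mathbb R/\mathbb Z$ with the following property. Let $0<\tau\le1$ and $0<\sigma<1/\max b_0$, and let $L$ be the operator (1.2) with $b=\sigma b_0$. Then there exist a Borel set $\omega$ satisfying $(G_{\varepsilon,1})$, numbers $\lambda_n\to\infty$ and smooth functions $u_n$ such that*
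$$\|u_n\|=1,\qquad u_n=0\ \text{ on }\omega,\qquad \|(L+\lambda_n^2)u_n\|\le C\lambda_n^{3/4}.$$
*In particular $a=1_\omega$ satisfies (GGCC), and uniform stabilisation fails for (1.1).*

**Remark 1.1.** As $\tau,\sigma\to0$, the coefficients of $L$ converge in $C^\infty$ to those of two uncoupled flat Laplacians. Theorem 1 does not settle the conjecture of [BG], which concerns the scalar Laplacian. It shows that any proof must use a property which is destroyed by arbitrarily small smooth second order couplings. The property lost here is the non-vanishing curvature of the cosphere (Remark 2.5), which plays no role in the classical propagation argument.

For the scalar equation we prove that the quantitative predictions of geometric optics fail.

**Theorem 2.** *Let $0<\varepsilon<1$ and $\delta>0$. There exist a smooth metric $g$ on $\mathbb T^2$, a Borel set $\omega$ satisfying $(G_{\varepsilon,1})$, numbers $\lambda_n\to\infty$ and smooth functions $u_n$ such that*
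$$\|u_n\|=1,\qquad \|u_n\|_{L^2(\omega)}\le\delta,\qquad\|(\Delta_g+\lambda_n^2)u_n\|\le C\lambda_n^{3/4}.$$
*For $a=1_\omega$ and $n$ large, the solution of (1.1) with data $(u_n,i\lambda_nu_n)$ satisfies $E(t)^{1/2}\ge(1-2\delta t)E(0)^{1/2}$ for all $t\ge0$.*

The metric in Theorem 2 depends on $\varepsilon$ and $\delta$. One can use the round metric instead, at the price of a large dimension. Recall that $z\in\mathbb C$ is an *eigenfrequency* if (1.1) has a non-zero solution $e^{izt}u$.

**Theorem 3.** *Let $0<\varepsilon<1$. There are $c>0$ and $d_0$ such that, for every $d\ge d_0$, the round sphere $\mathbb S^d$ contains a Borel set $\omega$ with the following properties.*

1. *It satisfies $(G_{\varepsilon,2\pi})$.*
2. *There are normalised spherical harmonics of arbitrarily large degree with $\int_\omega|\phi|^2\le e^{-cd}$.*
3. *For $a=1_\omega$ there are eigenfrequencies $z_i$ with $\operatorname{Re}z_i\to\infty$ and $|\operatorname{Im}z_i|\le e^{-cd}$.*

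**Remark 1.2.** If $a$ is smooth and has average at least $1-\varepsilon$ on every great circle, then $\liminf\operatorname{Im}z_i\ge(1-\varepsilon)/2$ whenever $\operatorname{Re}z_i\to\infty$, in every dimension [L, Sj].

The paper is organised as follows. In Section 2 we construct a periodic Schrödinger wave whose support no straight line can follow. In Section 3 we transplant it into thin strips of the torus and prove Theorems 1 and 2. Section 4 treats the spheres. Two elementary lemmas are proved in the appendix.

The construction of Section 2 starts from the fractional Talbot effect and its description by Gauss sums [BK]. That interference can exclude every classical trajectory is a familiar idea in quantum mechanics, for instance in Greenberger–Horne–Zeilinger arguments for continuous variables [MP]. Section 4 rests on the classical fact that the Wigner function of the first excited Hermite function takes negative values. In both cases we amplify a small discrepancy between waves and rays by taking a product, over primes in Section 2 and over coordinates in Section 4. The opposite comparison, an *upper* bound for weighted norms of waves by integrals along lines, is the Mizohata–Takeuchi conjecture, disproved by Cairo [C].

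## 2. The model case: a wave that no line can follow

### 2.1. A Gauss sum with many zeros

Write $e(t)=e^{2\pi it}$. Let $\mathcal P$ be a non-empty finite set of odd primes, and put
$$P=\prod_{p\in\mathcal P}p,\qquad N=P^2,\qquad\theta=\prod_{p\in\mathcal P}\Big(1-\frac1{2p}\Big).$$
Since $\sum1/p$ diverges, $\theta$ can be made as small as we wish. Set
$$\chi_p(k)=\sin(2\pi k/p),\qquad\chi=\prod_{p\in\mathcal P}\chi_p,\qquad G(m,j)=\sum_{k\bmod N}\chi(k)\,e\Big(\frac{jk-mk^2}N\Big).$$

Say that $(m,j)\in\mathbb Z^2$ is *$p$-admissible* if
$$\big(p\nmid m\ \text{ and }\ p\nmid j\big)\qquad\text{or}\qquad\big(p\mid m,\ \ p\mid j\ \text{ and }\ p^2\nmid j\big).$$
Let $\mathcal A_m$ be the set of $j$ such that $(m,j)$ is $p$-admissible for every $p\in\mathcal P$.

**Lemma 2.1.** *If $j\notin\mathcal A_m$, then $G(m,j)=0$.*

*Proof.* By the Chinese remainder theorem $G=\prod_pG_p$, where
$$G_p=\sum_{k\bmod p^2}\chi_p(k)\,e\Big(\frac{c_p(jk-mk^2)}{p^2}\Big),\qquad p\nmid c_p .$$
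Write $k=k_0+pk_1$. The sum over $k_1$ vanishes unless $j\equiv2mk_0\pmod p$. There are three ways for $(m,j)$ to fail to be $p$-admissible.

- If $p\nmid m$ and $p\mid j$, the congruence forces $k_0\equiv0$, where $\chi_p$ vanishes.
- If $p\mid m$ and $p\nmid j$, the congruence has no solution.
- If $p\mid m$ and $p^2\mid j$, the summand of $G_p$ is odd in $k$.

In each case $G_p=0$. ∎

### 2.2. Lines and admissible points

We give the integer $m$ the weight $w(m)=\prod_pw_p(m)$, where
$$w_p(m)=\frac p2\ \text{ if }p\mid m,\qquad w_p(m)=\frac p{2(p-1)}\ \text{ otherwise}.$$
Then $0<w\le P$, and $w$ has mean one. For the weight $w_p$, each of the events $p\mid m$ and $p\nmid m$ has mass $1/2$.

**Lemma 2.2.** *For all integers $m_0,j_0,s$ and $r\ge1$,*
$$\sum_{k=0}^{N-1}w(m_0+rk)\,1_{\{j_0+sk\in\mathcal A_{m_0+rk}\}}\le rN\theta .$$

*Proof.* The left side equals $N\prod_pf_p$, where $f_p$ is the mean, over $k$ modulo $p^2$, of $w_p(m_0+rk)$ times the indicator of $p$-admissibility. If $p\mid r$, we use $f_p\le p/2\le p\,(1-\frac1{2p})$. The product of these primes is at most $r$. It therefore suffices to prove $f_p\le1-\frac1{2p}$ when $p\nmid r$.

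In that case $m=m_0+rk$ is uniformly distributed modulo $p^2$, and $j_0+sk\equiv j_1+vm\pmod{p^2}$ for some integers $j_1,v$.

- If $p\nmid j_1$, admissibility fails whenever $p\mid m$. We lose mass $1/2$.
- If $p\mid j_1$ and $p\mid v$, it fails whenever $p\nmid m$. We lose mass $1/2$.
- If $p\mid j_1$ and $p\nmid v$, exactly one class $m$ modulo $p^2$ satisfies $p^2\mid j_1+vm$, and this class is divisible by $p$. We lose mass $(p/2)/p^2=1/(2p)$. ∎

From now on, fix a multiple $R$ of $N$ with $R\ge2NP/\theta$.

**Proposition 2.3.** *For every affine function $\ell:\mathbb R\to\mathbb R$, the integers $0\le m<R$ such that $\operatorname{dist}(\ell(m),\mathcal A_m)\le1/(4R)$ have total weight at most $2\theta R$.*

*Proof.* We may assume that there are at least two such integers. For each of them let $j_m\in\mathcal A_m$ be the point closest to $\ell(m)$. If $m<m'<m''$ are three of them, the integer
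$$(m''-m')j_m-(m''-m)j_{m'}+(m'-m)j_{m''}$$
has absolute value at most $1/2$, so it is zero. Hence the points $(m,j_m)$ lie on one line.

The integer points of this line are $(m_0+rk,j_0+sk)$, $k\in\mathbb Z$, for some $r\ge1$. The values of $k$ with $0\le m_0+rk<R$ are covered by at most $R/(rN)+2$ blocks of $N$ consecutive integers. By Lemma 2.2 and the bound $w\le P$, each block contributes at most $\min(rN\theta,NP)$. The total is at most $\theta R+2NP\le2\theta R$. ∎

### 2.3. The wave

**Proposition 2.4.** *Let $0<\rho<1/2$. There is a non-zero smooth function $V(s,z)$, $N$-periodic in both variables, such that*
$$i\partial_sV+\frac N{2\pi}\,\partial_z^2V=0\tag{2.1}$$
*and such that $V(m,z)=0$ whenever $m\in\mathbb Z$ and $\operatorname{dist}(z,\mathcal A_m)>\rho$.*

*Proof.* Let $\varphi(z)=\sum_k\widehat\varphi(k)e(kz/N)$ be a non-zero smooth $N$-periodic function supported in $(-\rho,\rho)+N\mathbb Z$. The function
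$$V(s,z)=\sum_{k\in\mathbb Z}\chi(k)\,\widehat\varphi(k)\,e\Big(\frac{kz-sk^2}N\Big)$$
solves (2.1). For $m\in\mathbb Z$, Fourier inversion on $\mathbb Z/N\mathbb Z$ gives
$$\chi(k)\,e(-mk^2/N)=\frac1N\sum_{j\bmod N}G(m,j)\,e(-jk/N).$$
Therefore
$$V(m,z)=\frac1N\sum_{j\bmod N}G(m,j)\,\varphi(z-j).$$
These translates of $\varphi$ have disjoint supports and $G(m,\cdot)\not\equiv0$, so $V\ne0$. The support property follows from Lemma 2.1. ∎

**Remark 2.5.** For fixed $z$, a periodic solution of (2.1) has a one-sided spectrum in $s$. By the F. and M. Riesz theorem, a non-zero solution cannot vanish on a set of positive measure in $(s,z)$. Below we compose $V$ with a clock $s(x)$ that stops at each integer. The speed of this clock is proportional to the curvature of the cosphere. For the system (1.2) it can vanish, whereas for a Riemannian metric it can only be small. This accounts for the difference between Theorems 1 and 2.

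## 3. Back to the wave equations

### 3.1. The medium and the damped set

Given $\varepsilon$, choose $\mathcal P$ with $14\theta\le\varepsilon$. Choose disjoint closed intervals $I_0,\dots,I_{R-1}\subset(0,1)$, in increasing order, with
$$|I_m|=(1-\theta)\,w(m)/R .$$
We call them *plateaus*. Their complement in $\mathbb R/\mathbb Z$ consists of $R$ *gaps*, of total length $\theta$. Let $x_m$ be the centre of $I_m$, and put $x_R=x_0+1$. Fix
$$\rho=\frac{\theta\,\min_m|I_m|}{100R},$$
and let $V$ be the corresponding function of Proposition 2.4.

Let $b_0\ge0$ be a smooth periodic function which vanishes on the plateaus and has integral one over each gap. For $0\le\kappa\le1/2$ define a smooth periodic function, and its primitive, by
$$b_\kappa=\kappa+\big(1-\kappa(x_{m+1}-x_m)\big)b_0\quad\text{on }[x_m,x_{m+1}],\qquad s(x)=\int_{x_0}^xb_\kappa .$$
Then $b_\kappa\ge\kappa$, with equality on the plateaus, and the integral of $b_\kappa$ over each gap is at least $1/2$. Moreover
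$$s(x_m)=m,\qquad s(x+1)=s(x)+R,\qquad|s(x)-m|\le\kappa\ \text{ on }I_m.\tag{3.1}$$
Fix $\sigma>0$ and put $b=\sigma b_\kappa$. Note that $V$ depends on neither $\kappa$ nor $\sigma$.

Let $\lambda_n\in2\pi\mathbb N$ be a rapidly increasing sequence, with $\lambda_1$ large, and set
$$y_n=\lambda_n^{-1/8},\qquad r_n=\lambda_n^{-1/4},\qquad\mu_n=\Big(\frac{N\lambda_n}{\pi\sigma}\Big)^{1/2}.$$
The strips $S_n=\{|y-y_n|\le r_n\}$ are disjoint and lie in $\{0<y<1/4\}$. We define
$$F_n=S_n\setminus\bigcup_{m=0}^{R-1}\Big\{(x,y):\ x\in I_m,\ \operatorname{dist}\big(\mu_n(y-y_n),\mathcal A_m\big)>\rho\Big\},$$
and then
$$F=\bigcup_nF_n,\qquad\omega=\mathbb T^2\setminus F .$$

### 3.2. The rays

Let $(\xi,\eta)$ be dual to $(x,y)$. We treat all the families of rays together.

**Assumption 3.1.** The function $H(x,\xi,\eta)$ is independent of $y$. It is smooth, positive and homogeneous of degree two for $(\xi,\eta)\ne0$, and $\partial_\eta H\ne0$ when $\eta\ne0$. Near $\eta=0$,
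$$H=c^2\big(\xi^2+\beta(x)\eta^2\big)+\eta^4\widetilde H(x,\xi,\eta),$$
where $\widetilde H$ is smooth, $c\ge1$ is a constant, and $\beta$ is either $b$ or a positive constant.

**Proposition 3.2.** *Let $H$ satisfy Assumption 3.1. If $\lambda_1$ is large enough and $(\lambda_n)$ increases fast enough, then every ray of $H$ spends a time at most $14\theta$ in $F$ during each unit time interval.*

*Proof.* Along a ray $H=1$, the momentum $\eta$ is constant, and $(\dot x,\dot y)=\frac12(\partial_\xi H,\partial_\eta H)$.

*Step 1: reduction to nearly horizontal rays.* Suppose that $|\eta|\le\eta_1$, with $\eta_1$ small. Then $0.9c\le|\dot x|\le1.1c$, and the lifted ray is a graph $y=Y(x)$ with
$$Y'(x)=v\,\beta(x)+O(|v|^3),\qquad v=\pm c\eta.\tag{3.2}$$
The integral of $\beta$ over each gap is positive. Decreasing $\eta_1$, we find $K\ge1$ such that $Y$ varies by less than $1/4$ over a period $[k,k+1]$, $k\in\mathbb Z$, and
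$$|v|/K\le|Y(x)-Y(x')|\le K|v|\tag{3.3}$$
whenever $x,x'$ lie in different plateaus of the same period. The constants $\eta_1$ and $K$ are fixed before the sequence $(\lambda_n)$.

If $|\eta|\ge\eta_1$, compactness shows that $|\dot y|$ is bounded above and below by positive constants. The time spent in the strips during a unit interval is then $O(\sum r_n)$, which we make smaller than $\theta$.

It remains to prove that every graph (3.2) satisfies
$$\big|\{x\in[k,k+1]:(x,Y(x))\in F\}\big|\le4\theta.\tag{3.4}$$
Indeed, in unit time the ray meets at most $1.1c+2$ periods, so its time in $F$ is at most $4\theta(1.1c+2)/(0.9c)\le14\theta$. By periodicity we take $k=0$. We may also translate $Y$ by an integer so that the graph meets only the lifts of the strips contained in $\{0<y<1/4\}$.

*Step 2: only one strip matters.* The gaps contribute at most $\theta$ to (3.4). If the graph meets $\bigcup S_n$ over at most two plateaus, these contribute at most $2P/R\le\theta$, and (3.4) holds.

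Otherwise, consider three points of the graph in $\bigcup S_n$, lying over three different plateaus. By (3.3), the largest of their three vertical distances is at most $K^2$ times the smallest. We impose
$$\max(r_n,y_{n+1})\le y_n/(10K^2)\quad\text{for all }n.$$
Let $S_n$ be the strip of smallest index containing one of the three points. If it did not contain all three, one distance would be at least $y_n/2$ and another at most $2\max(r_n,y_{n+1})$. This is impossible.

So every such triple lies in a single strip. Any further intersection point over a plateau forms a triple with two of the first three points. Hence, over the plateaus, the graph meets only one strip $S_n$. By (3.3) we also have $|v|\le2Kr_n$.

*Step 3: passage to the model.* By (3.2), on $[0,1]$,
$$\mu_n\big(Y(x)-y_n\big)=Z(x)+O(\mu_nr_n^3),\qquad Z(x)=Z(x_0)+\mu_nv\int_{x_0}^x\beta .$$
The error is $O(\lambda_n^{-1/4})$, hence at most $\rho$ if $\lambda_1$ is large. The function $Z$ is affine on each plateau.

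Call $m$ *bad* if $(x,Y(x))\in F$ for a proportion greater than $\theta$ of the points $x\in I_m$. The other plateaus contribute at most $\theta$ to (3.4).

If $m$ is bad, then $\operatorname{dist}(Z,\mathcal A_m)\le2\rho$ on a proportion greater than $\theta$ of $I_m$. Let $l$ be the length of $Z(I_m)$. An interval of length $l$ meets the $2\rho$-neighbourhood of $\mathbb Z$ in a set of measure at most $4\rho(l+2)$. Thus $\theta l\le4\rho(l+2)$, and so
$$l\le16\rho/\theta.\tag{3.5}$$
We distinguish the two possibilities for $\beta$.

- If $\beta=b$, then $\ell(m)=Z(x_m)=Z(x_0)+\mu_nv\sigma m$ is affine in $m$. For each bad $m$, (3.5) gives $\operatorname{dist}(\ell(m),\mathcal A_m)\le18\rho/\theta\le1/(4R)$.
- If $\beta$ is constant and some index is bad, then (3.5) gives $|Z'|\le0.16/R$ on the whole of $[0,1]$. The constant function $\ell=Z(x_0)$ then satisfies $\operatorname{dist}(\ell,\mathcal A_m)\le1/(4R)$ for each bad $m$.

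In both cases Proposition 2.3 shows that the bad plateaus have total length at most $2\theta$. This proves (3.4). ∎

### 3.3. The quasi-modes

Let $\psi\in C_0^\infty((-1,1);[0,1])$ be equal to one on $[-\frac12,\frac12]$. Put
$$U_n(x,y)=\psi\Big(\frac{y-y_n}{r_n}\Big)\,V\big(s(x),\mu_n(y-y_n)\big).$$
By (3.1), and because $N$ divides $R$, this is a smooth function on $\mathbb T^2$. It is supported in $S_n$ and satisfies
$$|\partial_x^i\partial_y^jU_n|\le C_{ij}\,\lambda_n^{j/2}.\tag{3.6}$$

The quantity $\int_0^N|V(s,z)|^2dz$ is positive and independent of $s$, and we may assume $\mu_nr_n\ge2N$. Hence
$$\int_{\mathbb T^2}|U_n|^2\,dx\,dy\ge c_V\,r_n,\tag{3.7}$$
where $c_V>0$ depends only on $V$.

Finally $s'=b/\sigma$ and $\sigma\mu_n^2/(2\lambda_n)=N/(2\pi)$. By (2.1), only the terms containing a derivative of $\psi$ survive in the following expression:
$$2i\lambda_n\partial_xU_n+b\,\partial_y^2U_n=O(\mu_n/r_n)=O(\lambda_n^{3/4}),\tag{3.8}$$
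uniformly on $\mathbb T^2$.

**Proof of Theorem 1.** Take $\kappa=0$, so that $b=\sigma b_0$. We first examine the rays. Write
$$X=\xi^2,\qquad Y=\eta^2,\qquad\tau'=\tau+b,\qquad h=2+\tau-b .$$
The symbol of $-L$ is
$$\begin{pmatrix}(1+\tau)X+Y&q\,\xi\eta\\ q\,\xi\eta&X+(1+\tau')Y\end{pmatrix}.$$
It is positive definite, since $q^2<(1+\tau)(1+\tau')$. The case $b=0$ of this fact, together with $b\ge0$, gives $L\le0$. The eigenvalues are
$$H_\pm=X+Y+\tfrac12(\tau X+\tau'Y)\pm\tfrac12\sqrt D,\qquad D=\tau^2X^2+2\tau hXY+\tau'^2Y^2 .$$
They are simple, because $D>0$ for $(\xi,\eta)\ne0$. Near $\eta=0$ we have $\sqrt D=\tau X+hY+O(Y^2/X)$, so that
$$H_-=\xi^2+b\,\eta^2+O(\eta^4/\xi^2),\qquad H_+=(1+\tau)\xi^2+(2+\tau)\eta^2+O(\eta^4/\xi^2).$$

Next, $\partial_Y\sqrt D=(\tau hX+\tau'^2Y)/\sqrt D$, and
$$h^2D-(\tau hX+\tau'^2Y)^2=(h^2-\tau'^2)(2\tau hXY+\tau'^2Y^2).$$
Since $h-\tau'=2(1-b)>0$, we get $0<\partial_Y\sqrt D<h$ for $Y>0$. Therefore
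$$\partial_YH_\pm>1+\tfrac12(\tau'-h)=b\ge0\qquad\text{for }Y>0.$$
Both $H_+$ and $H_-$ thus satisfy Assumption 3.1. By Proposition 3.2 we can choose $(\lambda_n)$ so that $\omega$ satisfies $(G_{\varepsilon,1})$.

Now define
$$v_n=e^{i\lambda_nx}\Big(\frac{iq}{\tau\lambda_n}\,\partial_yU_n,\ U_n\Big).$$
Since $s(x)=m$ on $I_m$, Proposition 2.4 shows that $v_n$ vanishes on $\omega$. We compute the two components of $e^{-i\lambda_nx}(L+\lambda_n^2)v_n$, using (3.6) for the remainders. The first is
$$-\tau\lambda_n^2\,\frac{iq}{\tau\lambda_n}\,\partial_yU_n+iq\lambda_n\,\partial_yU_n+O(\lambda_n^{1/2})=O(\lambda_n^{1/2}).$$
The second is
$$2i\lambda_n\partial_xU_n+\Big(1+\tau+b-\frac{q^2}\tau\Big)\partial_y^2U_n+O(1),$$
which is $O(\lambda_n^{3/4})$ by (3.8), because $q^2/\tau=1+\tau$.

Both components are supported in $S_n$, which has area $2r_n$. By (3.7), the functions $u_n=v_n/\|v_n\|$ have the required properties.

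Lemma A.1 gives (GGCC). Lemma A.2 gives non-zero solutions of (1.1) with
$$E(t)^{1/2}\ge(1-C\lambda_n^{-1/4}t)\,E(0)^{1/2}.$$
Letting $n\to\infty$ at fixed $t$, we see that no decay function $f$ can satisfy $f(t)<1$. ∎

**Proof of Theorem 2.** Take $\sigma=1$ and $0<\kappa\le1/2$, so that $b=b_\kappa>0$. Let $g=dx^2+b(x)^{-1}dy^2$. The symbol $H=\xi^2+b\eta^2$ satisfies Assumption 3.1. Once $\kappa$ is fixed, we can therefore choose $(\lambda_n)$ so that $(G_{\varepsilon,1})$ holds.

Multiplication by $b^{1/4}$ is unitary from $L^2(dx\,dy)$ to $L^2(d\mathrm{vol}_g)$, and
$$b^{-1/4}\Delta_g\,b^{1/4}=\partial_x^2+b\,\partial_y^2+W(x)$$
with $W$ smooth. Let $u_n$ be $b^{1/4}e^{i\lambda_nx}U_n$, normalised. Then (3.6), (3.7) and (3.8) give $\|(\Delta_g+\lambda_n^2)u_n\|\le C\lambda_n^{3/4}$.

At a point of $\omega\cap S_n$ we have $x\in I_m$ for some $m$, and $V(m,\mu_n(y-y_n))=0$. By (3.1), $|U_n|\le\kappa\|\partial_sV\|_\infty$ at that point. Hence
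$$\|u_n\|_{L^2(\omega)}^2\le\frac{2\kappa^2\|\partial_sV\|_\infty^2}{c_V}.$$
As $V$ does not depend on $\kappa$, this is at most $\delta^2$ for small $\kappa$. The last assertion of the theorem follows from Lemma A.2. ∎

## 4. Round spheres

Put $n=d-1$ and write
$$\mathbb S^d=\{(y,\zeta)\in\mathbb R^n\times\mathbb C:|y|^2+|\zeta|^2=1\}.$$
We use the spherical harmonics
$$\phi_k=c_k\,y_1\cdots y_n\,\zeta^k,\qquad\|\phi_k\|=1 .$$
Let $\nu$ be the probability measure $\frac4{\sqrt\pi}s^2e^{-s^2}ds$ on $(0,\infty)$. We say that a probability measure on $[0,\infty)$ is *$\rho$-close* to $\nu$ if the two distribution functions differ by at most $\rho$ everywhere.

### 4.1. A moment obstruction

**Lemma 4.1.** *For every $\varepsilon>0$ there is $\rho>0$ with the following property. For any probability measure $\mu$ on $\mathbb R^2$, the set of $t\in\mathbb R/\pi\mathbb Z$ for which the law of $|\alpha\cos t+\beta\sin t|$ under $\mu(d\alpha,d\beta)$ is $\rho$-close to $\nu$ has relative measure at most $\varepsilon/2$.*

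*Proof.* Suppose that this fails for measures $\mu_i$ and numbers $\rho_i\to0$. Each of the corresponding sets of times contains nine points whose mutual distances are bounded below in terms of $\varepsilon$. Two of these points suffice to show that $(\mu_i)$ is tight.

Passing to a subsequence, we obtain a probability measure $\mu$ and nine distinct times at which the law of $|\alpha\cos t+\beta\sin t|$ is exactly $\nu$. In particular $\mu$ has moments of all orders.

For $0\le m\le4$, the integral $\int(\alpha\cos t+\beta\sin t)^{2m}d\mu$ is a trigonometric polynomial of degree at most four in $2t$. At nine points it equals $\int s^{2m}d\nu=(2m+1)!!/2^m$, so it is constant. The mean of $\cos^{2m}t$ is $(2m-1)!!/(2^mm!)$. Averaging in $t$, and writing $S=\alpha^2+\beta^2$, we find $\int S^md\mu=(2m+1)\,m!$.

The moments of $S$ of orders $0,\dots,4$ are therefore $1,3,10,42,216$. This gives
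$$\int(S^2-12S+26)^2\,d\mu=216-24\cdot42+196\cdot10-624\cdot3+676=-28,$$
which is absurd. ∎

### 4.2. The damped set

Take $\rho$ from Lemma 4.1. Let $\mathcal E$ be the set of $Z\in\mathbb R^n$ such that $r_1\le|Z|\le r_2$ and the empirical measure $\frac1n\sum_j\delta_{|Z_j|}$ is $\rho$-close to $\nu$. The radii $0<r_1<r_2$ are chosen as follows.

Suppose that the $|Z_j|$ are independent with law $\nu$. The Dvoretzky–Kiefer–Wolfowitz inequality [M] states that their empirical measure fails to be $\rho$-close to $\nu$ with probability at most $2e^{-2n\rho^2}$. We fix $r_1$ and $r_2$, depending on $n$, so that $Z\notin\mathcal E$ with probability at most $3e^{-2n\rho^2}$.

The surface measure of $\mathbb S^d$ projects, in the variable $y$, to a multiple of Lebesgue measure on the unit ball. Under the probability $|\phi_k|^2$, the vector $Z=\sqrt k\,y$ thus has density proportional to
$$\prod_jZ_j^2\cdot(1-|Z|^2/k)_+^k .$$
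By dominated convergence, the normalised density converges in $L^1$ to the one proportional to $\prod_jZ_j^2e^{-Z_j^2}$. For $k$ large, therefore,
$$\int_{\{\sqrt k\,y\notin\mathcal E\}}|\phi_k|^2\le\delta:=4e^{-2n\rho^2}.\tag{4.1}$$

Choose integers $k_1<k_2<\cdots$ satisfying (4.1) and
$$\frac{r_2}{\sqrt{k_{i+1}}}\le\frac\varepsilon2\,\frac{r_1}{\sqrt{k_i}} .$$
Set $F_i=\{\sqrt{k_i}\,y\in\mathcal E\}$ and $\omega=\mathbb S^d\setminus\bigcup_iF_i$. For $d$ large we have $\delta\le\min(e^{-\rho^2d},1/4)$. Then (4.1) proves assertion 2 of Theorem 3, with $c=\rho^2$.

We turn to assertion 1. Along a great circle, $y(t)=\alpha\cos t+\beta\sin t$ with $\alpha,\beta\in\mathbb R^n$. Apply Lemma 4.1 to the empirical measure of the $n$ points $\sqrt{k_i}(\alpha_j,\beta_j)$. It shows that the circle spends a proportion at most $\varepsilon/2$ of its time in each $F_i$.

Let $A=\max_t|y(t)|$, attained at $t_0$. If $A=0$, the circle lies in $\omega$. Otherwise let $i$ be the least index with $r_1/\sqrt{k_i}\le A$. The circle misses $F_j$ for $j<i$. All the $F_j$ with $j>i$ lie in $\{|y|\le\varepsilon A/2\}$. Since $|y(t)|\ge A|\cos(t-t_0)|$, the circle spends a proportion at most $\varepsilon/2$ of its time there. This proves $(G_{\varepsilon,2\pi})$.

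### 4.3. Eigenfrequencies

Let $k=k_i$ be large. Let $\mathcal H$ be the space of $u\in L^2(\mathbb S^d)$ which are odd in each $y_j$ and satisfy $u(y,e^{it}\zeta)=e^{ikt}u(y,\zeta)$. Both $\Delta$ and $a=1_\omega$ preserve $\mathcal H$.

The monomials with these symmetries are $y^\gamma\zeta^{k+j}\bar\zeta^j$, with all entries of $\gamma$ odd. The spherical harmonics in $\mathcal H$ therefore have degrees $l,l+2,\dots$, where $l=k+n$, and those of degree $l$ are the multiples of $\phi=\phi_k$. The lowest eigenvalue of $-\Delta$ on $\mathcal H$ is $\lambda^2=l(l+n)$, and it is simple. The others are at least
$$\lambda^2+4l+2n+4\ge\lambda^2+4\lambda .$$

Let $Q$ be the orthogonal projection of $\mathcal H$ onto $\phi^\perp$, and let $P(z)=-\Delta-z^2+iza$. For $|z-\lambda|\le1/4$ and $\lambda$ large,
$$|z|\le1.1\lambda,\qquad|z^2-\lambda^2|\le0.6\lambda .$$
Hence $QP(z)Q$ has an inverse $\mathcal R(z)$ on $\phi^\perp$, holomorphic in $z$, of norm at most $1/(2.3\lambda)$. By the Schur complement formula, every zero of
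$$f(z)=\lambda^2-z^2+iz\langle a\phi,\phi\rangle+z^2\langle\mathcal R(z)Qa\phi,a\phi\rangle$$
is an eigenfrequency.

Since $\|a\phi\|^2=\langle a\phi,\phi\rangle\le\delta$, we have $|f(z)-(\lambda^2-z^2)|\le1.7\lambda\delta$. On the circle $|z-\lambda|=\delta$,
$$|\lambda^2-z^2|\ge\delta(2\lambda-\delta)>1.7\lambda\delta .$$
By Rouché's theorem $f$ has a zero with $|z-\lambda|<\delta$. This proves assertion 3 and completes the proof of Theorem 3. ∎

## Appendix A. Rays, tubes and quasi-modes

**Lemma A.1.** *If $\omega$ satisfies $(G_{\varepsilon,T})$ with $\varepsilon<1$, then $1_\omega$ satisfies (GGCC).*

*Proof.* Let $d=\dim M$. For each eigenvalue $H$, the set $\Sigma=\{H=1\}$ is a compact manifold of dimension $2d-1$, fibred over $M$. Its flow is uniformly bi-Lipschitz for $0\le t\le T$.

Given a ray $\gamma$, choose an initial point uniformly in the ball of radius $c_0r$ in $\Sigma$ centred at the initial point of $\gamma$. If $c_0$ is small enough, the position at time $t$ lies in $B(\gamma(t),r)$, and its law has density at most $Cr^{-d}$. Averaging $(G_{\varepsilon,T})$ over these rays gives
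$$(1-\varepsilon)T\le Cr^{-d}\int_0^T|\omega\cap B(\gamma(t),r)|\,dt\le C'r^{1-d}\,|\omega\cap\Gamma_{\gamma,r}| .$$
The last inequality holds because $\gamma$ has speed bounded below and bounded acceleration, so that it spends a time $O(r)$ in any ball of radius $r$. Since $|\Gamma_{\gamma,r}|\le Cr^{d-1}$, the lemma follows. ∎

**Lemma A.2.** *Suppose that $\lambda>0$, $\|u\|=1$ and $\|(L+\lambda^2)u\|+\lambda\|au\|\le\delta\lambda$. Then the solution $w$ of (1.1) with data $(u,i\lambda u)$ satisfies*
$$E(w)(t)^{1/2}\ge(1-\delta t)\,E(w)(0)^{1/2},\qquad t\ge0 .$$

*Proof.* The function $W=e^{i\lambda t}u$ has constant energy, equal to $E(w)(0)\ge\lambda^2$. The difference $W-w$ has zero data and solves (1.1) with a source term of norm at most $\delta\lambda$. Since $a\ge0$, the energy inequality gives $E(W-w)(t)^{1/2}\le\delta\lambda t$. We conclude by the triangle inequality. ∎
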